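\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\newcommand{\SM}{\mathcal{SM}(H_g)}
\newcommand{\M}{\mathcal{M}(H_g)}
\newcommand{\SC}{\mathcal{SC}(S)}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Comm}{\mathrm{Comm}}

\begin{document}

\title{Injections of the Complex of Separating Meridians in Handlebodies of Genus at Least Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in every genus $g\geq3$, an injective simplicial map from the complex of separating meridians of a handlebody to the complex of separating curves of its boundary is induced by a homeomorphism. In particular, the automorphism group of the first complex is the handlebody group. This was known for $g\geq6$ and is false for $g=2$. As an application, we compute the automorphisms and commensurations of the group generated by twists about separating meridians.
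\end{abstract}

\section{Definitions and statements of results}

Harvey's curve complex $\mathcal{C}(S)$ of a compact orientable surface $S$ (see \cite{Har}) is the flag complex with one vertex for each isotopy class of essential non-peripheral simple closed curves, two classes being adjacent when they can be made disjoint. A map defined on a subcomplex is called \emph{geometric} if it is induced by a homeomorphism of $S$. For closed surfaces of genus at least $3$, all automorphisms of $\mathcal{C}(S)$ are geometric by a theorem of Ivanov \cite{Iv}. The same is true of the subcomplex $\SC$ spanned by the separating curves (see \cite{BM}, \cite{Ki}).

From now on $H_g$ is the orientable handlebody of genus $g$ and $S=\partial H_g$. We write $\Mod(H_g)\subset\Mod(S)$ for the extended mapping class groups, so orientation reversing classes are allowed. A \emph{meridian} is an essential curve in $S$ which bounds a disk in $H_g$. The meridians span a subcomplex $\M$ of $\mathcal{C}(S)$, whose automorphism group is $\Mod(H_g)$ for $g\geq3$, by Korkmaz and Schleimer \cite{KS}.

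\begin{definition}
The complex of separating meridians is $\SM=\M\cap\SC$.
\end{definition}

Charitos, Papadoperakis and Tsapogas \cite{CPT} showed that the automorphisms of $\SM$ are geometric when $g\geq6$. We obtain the full range of genera. We also replace automorphisms by injections, which are not required to take meridians to meridians or intersecting curves to intersecting curves.

\begin{theorem}\label{main}
Let $g\geq3$. Every injective simplicial map $\phi:\SM\to\SC$ is induced by a unique $f\in\Mod(S)$. If the image of $\phi$ lies in $\SM$, then $f\in\Mod(H_g)$.
\end{theorem}

Together with \cite{KS} this gives

\begin{corollary}\label{aut}
Let $g\geq3$. Every injective simplicial self-map of $\SM$ is an automorphism and has a unique extension to an automorphism of $\M$. The natural map $\Mod(H_g)\to\Aut(\SM)$ is an isomorphism.
\end{corollary}

The bound on $g$ is optimal, since $\mathcal{SM}(H_2)$ is an infinite discrete set and so has uncountably many automorphisms. Nor can the target $\SC$ be replaced by $\mathcal{C}(S)$ or by $\M$. Indeed, take a separating meridian which cuts off a solid torus, send it to the meridian of that solid torus, and fix all other vertices. This map is injective and simplicial but not geometric.

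Let $I(S)$ be the Torelli group of $S$ and let $K(H_g)$ be the group generated by the Dehn twists about separating meridians. The problem of relating $\Aut(K(H_g))$ to $\Mod(H_g)$ is put forward in \cite{CPT}. It is settled by the next two statements, in which $\Comm$ denotes the abstract commensurator.

\begin{theorem}\label{groups}
Let $g\geq3$ and let $\Gamma$ be a subgroup of $\Mod(H_g)$ containing a non-trivial power of the twist about each separating meridian. Every injective homomorphism $\psi:\Gamma\to I(S)$ is conjugation by a unique $f\in\Mod(S)$. If $\psi(\Gamma)\subset\Mod(H_g)$, then $f\in\Mod(H_g)$.
\end{theorem}

\begin{corollary}\label{comm}
Let $g\geq3$ and let $N\subset I(S)$ be a normal subgroup of $\Mod(H_g)$ containing a non-trivial power of the twist about each separating meridian. Then
\[
\Aut(N)\cong\Comm(N)\cong\Mod(H_g),
\]
and all finite index subgroups of $N$ are co-Hopfian. This applies in particular to $K(H_g)$ and to $\Mod(H_g)\cap I(S)$.
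\end{corollary}

As in \cite{CPT}, we extend $\phi$ to a non-separating meridian $D$ by means of the one-holed tori which contain $D$. The argument of \cite{CPT} passes through the arc complex of a genus $2$ subsurface with genus at least $2$ on either side of it. Ours uses bounding pairs instead, and does not depend on the results of that paper.

In Section \ref{properties} we show that $\phi$ acts on the sides of separating meridians and of certain bounding pairs. We also prove, by a point pushing argument, that $\phi$ preserves enough intersections (Lemma \ref{pushing}).

In Section \ref{arcs} we show that the images of all one-holed tori containing $D$ have a curve in common.

In Section \ref{extension} we check that the resulting extension preserves edges, and we prove Theorem \ref{main}. Section \ref{twists} contains the algebraic applications.

Several ideas come from earlier work. Brendle and Margalit \cite{BM} encode a non-separating curve by a \emph{sharing pair} of one-holed tori, and Lemma \ref{cores}(b) is modelled on their criterion for such pairs. Their maps are assumed to preserve intersection, and their auxiliary curves may be arbitrary separating curves; here neither is available. Section \ref{twists} follows the scheme of \cite{FI} and \cite{BM}, including the parity argument of \cite{BM}. Adjacency in a maximal simplex is used as in \cite{Sh}, the connectivity arguments use Putman's method \cite{Pu}, and the chains in Lemma \ref{pushing} are paths in the trees of \cite{KLS}. The passage from one cut system to all of them is close to Hensel's proof \cite{He} that superinjective maps $\M\to\mathcal{C}(S)$ are geometric.

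\section{Properties of Injections of $\SM$}\label{properties}

In Sections \ref{properties}--\ref{extension} we fix $g\geq3$ and an injective simplicial map $\phi:\SM\to\SC$.

Curves, arcs and subsurfaces are taken up to isotopy and are placed in minimal position. Two curves \emph{cross} if their geometric intersection number is positive. We write $F^c$ for the closure of the complement of a subsurface $F\subset S$. A curve or subsurface contained in $F^c$ is said to be \emph{outside} $F$, or disjoint from $F$. A \emph{bounding pair} consists of two distinct disjoint non-separating curves whose union separates $S$. The Dehn twist about $c$ is $T_c$. See \cite{FM} for the standard facts about curves, twists and point pushing.

\begin{definition}
A \emph{region} is one of the two sides of a separating curve in $S$. It is \emph{meridional} if its boundary is a meridian. A \emph{handle} is a region of genus one. If $F$ is a connected essential subsurface of genus $k\geq1$ with two boundary components, a \emph{core} of $F$ is a region of genus $k$ contained in $F$.
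\end{definition}

If all but one of the boundary curves of a planar subsurface bound disks in $H_g$, so does the last one. In particular, a region of genus $k$ is meridional if and only if it contains $k$ disjoint meridians with connected complement. Two distinct non-separating curves in a handle fill it, so distinct handles have at most one non-separating curve in common.

Let $A$ be a core of $F$. The pair of pants $F\setminus A$ contains a unique arc $\alpha_A$ joining the two components of $\partial F$, and $A$ is the complement in $F$ of a neighborhood of $\partial F\cup\alpha_A$. Any other essential arc of $F$ outside $A$ has both ends on one component of $\partial F$. It cuts off an annulus, disjoint from $A$, which contains $\alpha_A$ and the other component. Consequently,
\begin{equation}\label{onecore}
\text{an essential arc of $F$ lies outside at most one core of $F$.}
\end{equation}

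\begin{lemma}\label{cores}
Let $A,B$ be distinct cores of $F$.\newline
\textbf{(a)} A curve or region which lies outside both $A$ and $B$ lies in $F^c$.\newline
\textbf{(b)} Suppose that $F$ has genus one and contains disjoint essential arcs $\xi,\eta$, with $\xi$ outside $A$ and $\eta$ outside $B$. Then $A$ and $B$ contain a common non-separating curve.
\end{lemma}

\begin{proof}
\textbf{(a)} By (\ref{onecore}), such a curve does not cross $\partial F$. If it were non-peripheral in $F$, it would equal both $\partial A$ and $\partial B$. So it lies in $F^c$. For a region $R$, apply this to $\partial R$: the subsurface $F$ lies on one side of $\partial R$, and this side is $R^c$ because it contains $A$.

\textbf{(b)} If $\xi\neq\alpha_A$, consider the annulus cut off by $\xi$. It is outside $A$, so by (\ref{onecore}) it does not contain $\eta$. Hence $\eta$ is disjoint from $\alpha_A$, and we may assume $\xi=\alpha_A$. In the same way we may then assume $\eta=\alpha_B$. Cutting $F$ along the disjoint non-isotopic arcs $\alpha_A,\alpha_B$ gives an annulus. Its central curve is non-separating and lies in both $A$ and $B$.
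\end{proof}

\begin{lemma}\label{families}
Let $\mathcal{A},\mathcal{B}$ be infinite families of regions of genus $k$ and $l$ respectively, where $k+l=g-1$. Suppose that each member of $\mathcal{A}$ is disjoint from each member of $\mathcal{B}$. Then there is a side $G$ of a bounding pair such that $\mathcal{A}$ consists of cores of $G$ and $\mathcal{B}$ consists of cores of $G^c$.
\end{lemma}

\begin{proof}
As $\mathcal{A}$ is infinite, it has members $A,A'$ whose boundaries cross. Let $G$ be a regular neighborhood of $A\cup A'$ together with its complementary disks. Construct $G'$ from $\mathcal{B}$ in the same way. Then $G$ and $G'$ are disjoint.

The surface $G\setminus A$ is connected and has at least two boundary components. It is not an annulus, since $\partial A'$ crosses $\partial A$. Thus $\chi(G)\leq\chi(A)-1=-2k$, and likewise $\chi(G')\leq-2l$. But $\chi(S)=-2k-2l$ and no component of $S\setminus(G\cup G')$ is a disk, so both inequalities are equalities. It follows that $G\setminus A$ is a pair of pants, that $G$ and $G'$ have two boundary components each, and that the rest of $S$ consists of two annuli. As $S$ is connected, both annuli join $G$ to $G'$. So $\partial G$ is a bounding pair and $G'=G^c$. Now apply Lemma \ref{cores}(a) to $G$ and to $G'$.
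\end{proof}

A maximal simplex $\sigma$ of $\SC$ has $2g-3$ vertices and cuts $S$ into $g$ handles and $g-2$ pairs of pants. Its dual graph is a trivalent tree whose leaves are the handles. Call two curves of $\sigma$ \emph{adjacent in $\sigma$} if they lie on a common pair of pants. For $Y\in\sigma$ let $P_Y$ be the union of the two pieces which meet along $Y$. It is a four-holed sphere or a two-holed torus. A \emph{replacement} for $Y$ is a separating curve $Y'\notin\sigma$ disjoint from $\sigma\setminus\{Y\}$. Equivalently, it is a non-peripheral separating curve of $P_Y$ other than $Y$. Replacements exist, and they cross $Y$.

Every simplex of $\SM$ lies in a maximal simplex of $\SC$ made of meridians: cut $H_g$ along the corresponding disks, cut off solid tori from the pieces, and subdivide the remaining spotted balls. For such a maximal simplex all replacements are meridians, since each is a band sum of two curves of the simplex.

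\begin{lemma}\label{adjacent}
Let $Y',Z'$ be replacements for distinct curves $Y,Z$ of a maximal simplex $\sigma$ of $\SC$. Then $Y'$ crosses $Z'$ if and only if $Y$ and $Z$ are adjacent in $\sigma$.
\end{lemma}

\begin{proof}
If $Y,Z$ are not adjacent, then $P_Y$ and $P_Z$ are disjoint. If they are adjacent, then $Z\subset\partial P_Y$, so $Z'$ contains an essential arc of $P_Y$ which misses $Y$. An essential arc of $P_Y$ misses at most one non-peripheral separating curve of $P_Y$. This is clear for a four-holed sphere and is (\ref{onecore}) for a two-holed torus. Hence $Z'$ crosses $Y'$.
\end{proof}

\begin{lemma}\label{regions}
There is an injective map $R\mapsto\phi(R)$ from meridional regions to regions, with $\partial\phi(R)=\phi(\partial R)$, which preserves genus, complements and inclusions. In particular, it takes disjoint regions to disjoint regions.
\end{lemma}

\begin{proof}
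Let $\sigma$ be a maximal simplex of $\SM$. By injectivity, $\phi(\sigma)$ is maximal and $\phi$ takes replacements to replacements. By Lemma \ref{adjacent}, non-adjacent pairs in $\sigma$ go to non-adjacent pairs in $\phi(\sigma)$. Both simplices have exactly $3(g-2)$ adjacent pairs, so adjacency is preserved in both directions. The pairs of pants correspond to the triples of pairwise adjacent curves. Therefore $\phi$ induces an isomorphism of the dual trees. This assigns to each side $R$ of a curve $X\in\sigma$ a side $\phi_\sigma(R)$ of $\phi(X)$, and the assignment preserves complements, inclusions and genus (the number of leaves).

Let $\sigma'$ be another maximal simplex containing $X$. If the genus of $R$ is not $g/2$, then $\phi_\sigma(R)=\phi_{\sigma'}(R)$, because the genus determines the side. Otherwise both sides of $X$ have genus at least $2$. Let $\sigma''$ agree with $\sigma$ in $R$ and with $\sigma'$ in $R^c$. Then $\phi_\sigma(R)=\phi_{\sigma''}(R)$, as both contain the image of a curve of $\sigma$ interior to $R$. Similarly $\phi_{\sigma''}(R^c)=\phi_{\sigma'}(R^c)$. Thus $\phi_\sigma(R)$ is independent of $\sigma$. The remaining assertions follow, since the boundaries of two nested meridional regions lie in a common maximal simplex.
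\end{proof}

Call a side $F$ of a bounding pair \emph{admissible} if both $F$ and $F^c$ have a meridional core. In that case each has infinitely many. Indeed, if $F$ has genus $k$, cut it along $k$ disjoint meridians with connected complement in a meridional core. The result is a planar surface with $2k+2\geq4$ boundary components. It contains infinitely many arcs joining the two components of $\partial F$, and these determine distinct meridional cores.

By Lemmas \ref{families} and \ref{regions}, for admissible $F$ there is a side $\phi(F)$ of a bounding pair such that $\phi$ takes the meridional cores of $F$ to cores of $\phi(F)$, and those of $F^c$ to cores of $\phi(F)^c$.

We do not know yet that $\phi$ preserves crossing. The next lemma is our substitute for this.

\begin{lemma}\label{pushing}
Let $F$ be admissible of genus one, with $\partial F=d\cup e$, and set $t=T_dT_e^{-1}$. Let $B$ be a meridional core of $F$, and let $R$ be a meridional region disjoint from $B$ whose boundary crosses $\partial F$. Then the regions $t^n(R)$, $n\in\mathbb{Z}$, are meridional, and $\partial\phi(t^n(R))$ crosses $\partial\phi(F)$ for all but at most one $n$.
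\end{lemma}

\begin{proof}
Let $S/B$ be the closed surface obtained by collapsing $B$ to a point $*$. Call regions $U,U'$ \emph{opposite} with respect to $B$ if $B,U,U'$ are pairwise disjoint and their genera add up to $g$. The three boundary curves then bound a pair of pants. Hence $\partial U$ and $\partial U'$ are isotopic in $S/B$, and if $U$ is meridional, so is $U'$. In that case $\phi(U)$ and $\phi(U')$ are opposite with respect to $\phi(B)$, by Lemma \ref{regions}.

As $R\neq B^c$, there is a region $R'$ opposite to $R$. The point $*$ lies in the annulus between $R$ and $R'$, so $\pi_1(S/B,*)$ is generated by the loops which miss $R$ together with the loops which miss $R'$. This group acts on the regions disjoint from $B$ by pushing $*$, and each of these generators fixes $R$ or $R'$. If $w_1\cdots w_r$ is a product of generators, consecutive pairs in the sequence $w_1\cdots w_i\{R,R'\}$, $0\leq i\leq r$, have a member in common. So each region in the orbit of $R$ is joined to $R$ by a chain in which consecutive regions are opposite.

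The map $t$ acts as the push of $*$ around the annulus $F/B$. Therefore the regions $t^n(R)$ are meridional, and the curves $x_n=\partial\phi(t^n(R))$ lie outside $\phi(B)$ and are all isotopic in $S/\phi(B)$. The curves $t^n(\partial R)$ are pairwise distinct, because $\partial R$ crosses $d\cup e$. So the $x_n$ are pairwise distinct in $S$.

Set $G=\phi(F)$. The curve $x_n$ is separating and differs from $\partial\phi(B)$, so it does not lie in the pair of pants $G\setminus\phi(B)$. Thus, if it does not cross $\partial G$, it is a non-peripheral curve of $G^c$. But $G^c$ is the complement of an essential annulus in $S/\phi(B)$, so distinct non-peripheral curves of $G^c$ remain distinct in $S/\phi(B)$. Hence at most one $x_n$ lies in $G^c$.
\end{proof}

\section{Arcs and Non-separating Meridians}\label{arcs}

Fix a non-separating meridian $D$. Every handle containing $D$ is meridional. In this section we prove

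\begin{proposition}\label{common}
There is a unique non-separating curve which lies in $\phi(A)$ for every handle $A$ containing $D$.
\end{proposition}

Cut $H_g$ along a disk bounded by $D$. This gives a handlebody $W$ of genus $g-1\geq2$ with two spots, which we shrink to points $p^+,p^-$ of $\Sigma=\partial W$. In this section an \emph{arc} is a simple arc in $\Sigma$ from $p^+$ to $p^-$, up to isotopy fixing these points. A disk neighborhood of an arc $a$ corresponds to a handle $A_a\subset S$, and $a\mapsto A_a$ is a bijection from the arcs to the handles containing $D$.

Call a curve in the closed surface $\Sigma$ \emph{standard} if it is a non-separating meridian of $W$, or if it meets some meridian of $W$ transversely in a single point. A curve of the second kind is a longitude of a solid torus cut off by a separating meridian. The homeomorphisms of $W$ act transitively on the standard curves of each kind.

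\begin{definition}
A \emph{wall} is a separating meridian of $W$ which passes through $p^+$ and $p^-$. A \emph{good pair} is a pair of arcs with disjoint interiors whose union is a standard curve. A \emph{good triple} consists of three arcs with disjoint interiors, any two forming a good pair, such that some wall contains one of the arcs and has the interiors of the other two on opposite sides.
\end{definition}

Removing a thin neighborhood of a wall leaves two disjoint meridional regions of $S$ whose genera add up to $g-1$. We call them the regions of the wall.

\begin{lemma}\label{pair}
If $\{a,b\}$ is a good pair, then $\phi(A_a)$ and $\phi(A_b)$ are distinct cores of a genus one side of a bounding pair. They contain a unique common non-separating curve, denoted by $\gamma(a,b)$.
\end{lemma}

\begin{proof}
An annular neighborhood of $\ell=a\cup b$ corresponds to a two-holed torus $F\subset S$, of which $A_a$ and $A_b$ are distinct cores. As $\ell$ is non-separating and $g\geq3$, the boundary of $F$ is a bounding pair. The curve $\ell$ lies in a one-holed torus of $\Sigma$ bounded by a meridian, and the complement of this torus is a meridional core of $F^c$. So $F$ is admissible, and $\phi(A_a),\phi(A_b)$ are distinct cores of $G=\phi(F)$.

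We claim that there is a wall with $a$ an essential arc on one side and $b$ an essential arc on the other. Take any separating meridian $Z$ of $W$. On one side of it choose a non-separating meridian. On the other side choose a solid torus summand and take its meridian or a longitude, according to the kind of $\ell$. The band sum of these two curves, along an arc which crosses $Z$ once, is a standard curve of the same kind as $\ell$. It meets each side of $Z$ in one essential arc. By transitivity we may assume that this curve is $\ell$. Sliding the two points of $Z\cap\ell$ along $\ell$ to $p^+$ and $p^-$ proves the claim.

Let $X$ and $Y$ be the regions of this wall on the sides of $a$ and $b$ respectively. Then $X$ is disjoint from $A_b$ and $Y$ is disjoint from $A_a$. Both $\partial X$ and $\partial Y$ cross $\partial F$, since $Z$ crosses $\ell$ even in the closed surface $\Sigma$. By Lemma \ref{pushing}, there is an $n$ such that both $\partial\phi(t^n(X))$ and $\partial\phi(t^n(Y))$ cross $\partial G$. These two curves are disjoint. As $t$ fixes $A_a$ and $A_b$, the first lies outside $\phi(A_b)$ and the second outside $\phi(A_a)$. Lemma \ref{cores}(b) now gives a common curve, which is unique because the two handles are distinct.
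\end{proof}

\begin{lemma}\label{triple}
If $\{a,b,c\}$ is a good triple, then $\gamma(a,b)=\gamma(a,c)=\gamma(b,c)$.
\end{lemma}

\begin{proof}
Say that the wall contains $a$, and let $X$ and $Y$ be its regions on the sides of $b$ and $c$ respectively. Then $X$ is disjoint from $A_a$ and $A_c$, while $Y$ is disjoint from $A_a$ and $A_b$. Let $G$ be the two-holed torus given by Lemma \ref{pair} for $\{a,b\}$.

Suppose that $\gamma(a,c)\neq\gamma(b,c)$. These curves lie in $G$ and fill $\phi(A_c)$, so $\phi(A_c)$ is a third core of $G$. By Lemma \ref{cores}(a), both $\phi(X)$ and $\phi(Y)$ lie in $G^c$. This is impossible, since they are disjoint and have total genus $g-1$, whereas $G^c$ has genus $g-2$. Hence $\gamma(a,c)=\gamma(b,c)$. This curve lies in $\phi(A_a)$ and $\phi(A_b)$, so it is $\gamma(a,b)$.
\end{proof}

Consider the equivalence relation on good pairs generated by belonging to a common good triple. It is invariant under pushing $p^+$ along loops, because a push is isotopic to the identity of $\Sigma$ once the marked points are forgotten.

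\begin{lemma}\label{class}
There is an equivalence class $\mathcal{E}$ of good pairs such that every arc belongs to a pair in $\mathcal{E}$.
\end{lemma}

\begin{proof}
Choose simple loops $m_1,l_1,\ldots,m_{g-1},l_{g-1}$ based at $p^+$, with each $m_i$ a meridian of $W$, which cut $\Sigma$ into the usual polygon with boundary word $\prod[m_i,l_i]$. We take $p^-$ in the interior of the polygon and let $a$ be an arc from $p^-$ to a corner. For each of these loops $\lambda$, let $u_\lambda$ be the push of $p^+$ along $\lambda$. The arcs $u_\lambda^{\pm1}(a)$ lie in a regular neighborhood of $a\cup\lambda$. Each has interior disjoint from $a$ and forms with $a$ a curve isotopic to $\lambda$. Thus
\begin{equation}\label{basic}
\{a,u_\lambda(a)\}\quad\text{and}\quad\{a,u_\lambda^{-1}(a)\}
\end{equation}
are good pairs.

Let $\lambda\in\{m_i,l_i\}$ and $j\neq i$. The loops $\lambda$ and $m_j$ touch at $p^+$ without crossing, so a regular neighborhood $P$ of $a\cup\lambda\cup m_j$ is a pair of pants. By a \emph{spine} of $P$ we mean a graph with two vertices, and three edges joining them, of which $P$ is a regular neighborhood.

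\medskip\noindent
Claim 1: Every spine of $P$ with vertices $p^+,p^-$ is a good triple.

\smallskip\noindent
Proof of Claim 1: The boundary curves of $P$ are isotopic in $\Sigma$ to $\lambda$, to $m_j$ and to a band sum of the two. The band sum is a non-separating meridian if $\lambda=m_i$, and it meets $m_i$ once if $\lambda=l_i$. So all three are standard, and any two edges of the spine form a good pair. A diagonal of the polygon gives a meridian which separates $m_i\cup l_i$ from the other loops. Ignoring the marked points, we may isotope it to meet $P$ in a single arc, which separates the boundary curves parallel to $\lambda$ and $m_j$. Hence $P$ has a spine with one edge on this meridian and the other two on opposite sides of it. Any two spines of a pair of pants are isotopic, so the required wall exists.

\medskip\noindent
Claim 2: All good pairs $\{a,b\}$ with $b\subset P$ are equivalent.

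\smallskip\noindent
Proof of Claim 2: Cut along $a$, the surface $P$ becomes a bigon with three holes. The spines containing $a$ correspond to the pairs of arcs, from corner to corner, which divide the bigon into three parts with one hole in each. Every pair $\{a,b\}$ as in the claim belongs to such a spine. The braid group of the three holes acts transitively on these spines. Given one of them, say $\{a,b,c\}$, this group is generated by two half twists, one fixing $b$ and the other fixing $c$. Writing a braid as a word in these generators, we join any two such spines by a sequence in which consecutive spines have two arcs in common. Claim 2 now follows from Claim 1.

\medskip
So the pairs (\ref{basic}) for $\lambda\in\{m_i,l_i\}$ and for $m_j$, $j\neq i$, are all equivalent. As $g-1\geq2$, the pairs (\ref{basic}) for all the loops lie in one class $\mathcal{E}$. The push $u_\lambda$ takes $\{u_\lambda^{-1}(a),a\}$ to $\{a,u_\lambda(a)\}$, and therefore preserves $\mathcal{E}$. The $u_\lambda$ generate the point pushing group $\pi_1(\Sigma\setminus\{p^-\},p^+)$. This group is transitive on arcs: one can slide $p^+$ along any arc until it is close to $p^-$, and then out along any other arc. The lemma follows.
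\end{proof}

\begin{proof}[Proof of Proposition \ref{common}]
By Lemma \ref{triple}, the curve $\gamma(a,b)$ is the same for all $\{a,b\}\in\mathcal{E}$. By Lemma \ref{class}, it lies in every $\phi(A_a)$. It is unique because these handles are distinct.
\end{proof}

\section{Extension to All Meridians}\label{extension}

\begin{definition}
For a non-separating meridian $D$, let $\phi_M(D)$ be the curve given by Proposition \ref{common}. For a separating meridian $X$, let $\phi_M(X)=\phi(X)$.
\end{definition}

\begin{lemma}\label{easy}
\textbf{(a)} If a non-separating meridian $D$ lies in a meridional region $R$, then $\phi_M(D)$ lies in $\phi(R)$.\newline
\textbf{(b)} If $D_1,\ldots,D_k$ are disjoint meridians with connected complement in $S$, then their images are distinct, disjoint and have connected complement.
\end{lemma}

\begin{proof}
In (a) there is a handle $A$ with $D\subset A\subset R$. In (b) the $D_i$ lie in pairwise disjoint handles. Apply Lemma \ref{regions}.
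\end{proof}

A \emph{cut system} is a set $\mathbb{C}$ of $g$ disjoint meridians with connected complement in $S$. Cutting $S$ along $\mathbb{C}$ gives a sphere $S_{\mathbb{C}}$ with $2g$ holes, in which every essential curve is a meridian.

\begin{proposition}\label{edges}
The map $\phi_M$ takes distinct disjoint meridians to distinct disjoint curves.
\end{proposition}

\begin{proof}
By Lemma \ref{easy}, we need only consider meridians $D,E$ which form a bounding pair. Let $F$ be one of its sides. It is admissible, since band sums of $D$ and $E$ are meridians. By Lemma \ref{easy}(a), the curve $\phi_M(D)$ lies outside the images of all meridional cores of $F$ and of $F^c$. By Lemma \ref{cores}(a), it lies in both $\phi(F)^c$ and $\phi(F)$, so it is a component of $\partial\phi(F)$. The same holds for $\phi_M(E)$. It remains to show that these two curves are distinct.

Choose a non-separating meridian $C_1$ in a meridional core of $F$, and let $C_2\subset F$ be a band sum of $C_1$ and $D$. Choose $C_3$ and $C_*$ in $F^c$ in the same way. These four meridians bound a four-holed sphere $Q$ which contains $D$. The complement $Q^c$ contains $E$ and is connected, of genus $g-3$. So there are meridians $C_4,\ldots,C_g$ in $Q^c$ such that $\mathbb{C}=\{C_1,\ldots,C_g\}$ is a cut system. List the boundary circles of $S_{\mathbb{C}}$ as
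\[
C_1^+,\ldots,C_g^+,C_1^-,\ldots,C_g^-,
\]
with signs chosen so that the first three lie on $Q$. Choose disjoint curves $N_2,\ldots,N_{2g-2}$ in $S_{\mathbb{C}}$, where $N_j$ encloses the first $j$ circles of the list, $N_2=D$ and $N_3=C_*$. Let $D'\subset Q$ be a curve enclosing $C_1^+$ and $C_3^+$.

Write $e_i$ for the class of $C_i$ in $H_1(S;\mathbb{Z}/2)$. The class of $D'$ is $e_1+e_3$, and the classes of the $N_j$ are
\[
e_1+\cdots+e_j\quad(2\leq j\leq g),\qquad e_i+\cdots+e_g\quad(2\leq i\leq g-1).
\]
Thus the $3g-2$ meridians $C_i$, $N_j$, $D'$ have distinct non-zero classes. Any two of them other than $D,D'$ are disjoint, and hence have connected complement. The same is true of $E,D'$, because $E$ is homologous to $D$. If $\phi_M(D)=\phi_M(E)$, then Lemma \ref{easy}(b) shows that the images of these $3g-2$ meridians are pairwise distinct and disjoint. But $S$ contains at most $3g-3$ such curves.
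\end{proof}

We use three known results. Two cut systems are called \emph{neighbors} if they share $g-1$ meridians and the remaining two are disjoint.

\begin{theorema}[Irmak \cite{Ir}]
For a sphere with at least five holes, every self-map of the curve graph which takes edges to edges is induced by a homeomorphism.
\end{theorema}

\begin{theoremb}[Wajnryb \cite{Wa}]
Any two cut systems of $H_g$ are joined by a finite sequence of cut systems in which consecutive terms are neighbors.
\end{theoremb}

\begin{theoremc}[Korkmaz--Schleimer \cite{KS}]
For $g\geq3$ the natural map $\Mod(H_g)\to\Aut(\M)$ is an isomorphism.
\end{theoremc}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{easy}(b), after composing $\phi$ with a homeomorphism of $S$ we may assume that $\phi_M$ takes some cut system to a cut system.

Let $\mathbb{C}=\{C_1,\ldots,C_g\}$ be any cut system whose image $\mathbb{C}'$ is a cut system. By Proposition \ref{edges} and Theorem A, the map $\phi_M$ restricts to an isomorphism
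\begin{equation}\label{link}
\mathcal{C}(S_{\mathbb{C}})\longrightarrow\mathcal{C}(S_{\mathbb{C}'}).
\end{equation}
In particular, the meridians disjoint from $\mathbb{C}$ go to meridians. By Lemma \ref{easy}(b), the neighbors of $\mathbb{C}$ go to neighbors of $\mathbb{C}'$.

Every neighbor of $\mathbb{C}'$ arises in this way. Indeed, suppose it is obtained by exchanging $\phi_M(C_1)$ for $E'$. By (\ref{link}), $E'=\phi_M(E)$ for a curve $E$ of $S_{\mathbb{C}}$, which is non-separating in $S$. If $\{E,C_2,\ldots,C_g\}$ were not a cut system, then $E$ would not separate the two copies of $C_1$ in $S_{\mathbb{C}}$. Some handle $A\supset C_1$ would then be disjoint from $E,C_2,\ldots,C_g$. By Lemma \ref{easy}(a), the handle $\phi(A)$ would be disjoint from a cut system, which is absurd.

Theorem B now shows that $\phi_M$ maps the set of cut systems onto itself. Every meridian is disjoint from a cut system, so by (\ref{link}) the map $\phi_M$ takes the set of meridians onto itself. Every simplex of $\SM$ is also disjoint from a cut system. By (\ref{link}) it is the image of a simplex, whose vertices must be separating. Hence $\phi$ is an automorphism of $\SM$.

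We may therefore apply our construction to $\phi^{-1}$. For a non-separating meridian $D$, the curve $(\phi^{-1})_M(\phi_M(D))$ lies in every handle containing $D$, and so equals $D$. Thus $\phi_M$ is an automorphism of $\M$, with inverse $(\phi^{-1})_M$. By Theorem C it is geometric. This proves the existence of $f$.

For uniqueness, suppose that $f\in\Mod(S)$ fixes all separating meridians. Then it fixes all meridional handles. It also fixes every non-separating meridian, since this is the only non-separating curve common to two handles containing it. So $f$ extends over $H_g$, and it is trivial by Theorem C.

Finally, suppose that $f\in\Mod(S)$ takes separating meridians to meridians. Let $D$ be a non-separating meridian and $x\in D$. The group $\pi_1(S,x)$ is generated by $D$ and the simple loops $\beta$ which meet $D$ transversely and only at $x$. Each commutator $[D,\beta]$ is freely homotopic to the boundary of a handle containing $D$, so its image under $f$ is trivial in $\pi_1(H_g)$. Hence $f(D)$ represents a central element of the free group $\pi_1(H_g)$, that is, the identity. By Dehn's lemma $f(D)$ is a meridian. So $f$ takes cut systems to cut systems, and $f\in\Mod(H_g)$.
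\end{proof}

\section{Groups Containing Separating Meridian Twists}\label{twists}

We need the following facts about the Torelli group. The rank bound is proved in \cite{Va}. The second statement is \cite[Proposition 8]{FI}, an equivalent form of \cite[Theorem 3.5]{Va2}; see also \cite[Section 3.1]{BM}.

\begin{theoremd}
Let $g\geq3$. Every abelian subgroup of $I(S)$ is free abelian of rank at most $2g-3$. Suppose that a non-trivial $u\in I(S)$ lies in an abelian subgroup of $I(S)$ of rank $2g-3$, and that the center of its centralizer in $I(S)$ is infinite cyclic. Then $u$ is a power of a twist about a separating curve, or a power of $T_dT_e^{-1}$ for a bounding pair $\{d,e\}$.
\end{theoremd}

\begin{proof}[Proof of Theorem \ref{groups}]
For each separating meridian $X$ choose a non-trivial power $t_X\in\Gamma$ of $T_X$. For a maximal simplex $\sigma$ of $\SM$, the elements $\psi(t_Z)$, $Z\in\sigma$, form a basis of a free abelian group $\Lambda_\sigma$ of rank $2g-3$. By Theorem D, every element of $I(S)$ which commutes with $\Lambda_\sigma$ has a power with non-zero exponent in $\Lambda_\sigma$.

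Let $X\in\sigma$ and let $z$ lie in the center of the centralizer of $\psi(t_X)$. Then $z^m=\psi(\prod_{Z\in\sigma}t_Z^{n_Z})$ for some $m\neq0$. If $Z'$ is a replacement for a curve $Z\neq X$ of $\sigma$, then $\psi(t_{Z'})$ commutes with $\psi(t_X)$, and hence with $z$. This forces $n_Z=0$. So the center is infinite cyclic. By Theorem D, $\psi(t_X)$ is a multitwist about a separating curve or a bounding pair, which we denote by $\phi(X)$. It does not depend on the choice of $t_X$. As $\psi$ is injective, $\phi$ is injective, and $\phi(X)$ crosses $\phi(Y)$ if and only if $X$ crosses $Y$.

We show that bounding pairs do not occur. Suppose that $\phi(X)=\{d,e\}$, with sides $F_1,F_2$ of genera $k_1,k_2$, so that $k_1+k_2=g-1$.

\medskip\noindent
Claim: If a separating meridian $Y\neq X$ is disjoint from $X$, then $\phi(Y)$ lies in exactly one of $F_1,F_2$.

\smallskip\noindent
Proof of Claim: It does not lie in both, since $\phi(Y)\neq\phi(X)$. If it lies in neither, it is a bounding pair $\{d',e'\}$ with $d'$ non-peripheral in $F_1$ and $e'$ non-peripheral in $F_2$. Intersecting one of its sides with $F_1$, we see that $\{d,d'\}$ is also a bounding pair. Choose $\sigma$ containing $X$ and $Y$. Then
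\[
(T_dT_{d'}^{-1})^m=\prod_{Z\in\sigma}\psi(t_Z)^{n_Z}\quad\text{for some }m\neq0.
\]
Each $\phi(Z)$ contains a curve which belongs to no other member of $\phi(\sigma)$, namely a curve crossed by the image of a replacement for $Z$. If $n_Z\neq0$, this curve is $d$ or $d'$, so $Z$ is $X$ or $Y$. Comparing the exponents of $T_e$ and $T_{e'}$ now gives $n_X=n_Y=0$, a contradiction. This proves the Claim.

\medskip
Fix $\sigma\ni X$, and let $r_i$ be the number of curves of $\sigma\setminus\{X\}$ whose images lie in $F_i$. Let $Y,Z\in\sigma\setminus\{X\}$ be adjacent in $\sigma$, with replacements $Y',Z'$. By Lemma \ref{adjacent}, consecutive curves in the sequence $Y,Y',Z',Z$ cross, so $\phi(Y)$ and $\phi(Z)$ lie in the same $F_i$. Thus the $2k-2$ curves of $\sigma$ interior to a genus $k$ side of $X$ all go to the same $F_i$. It follows that $r_1$ and $r_2$ are even.

On the other hand, a core of $F_2$ contains $2k_2-1$ disjoint separating curves, counting its boundary. Their twists, together with $\psi(t_X)$ and the $r_1$ elements $\psi(t_Z)$ counted above, generate an abelian subgroup of $I(S)$ of rank $r_1+2k_2$. By Theorem D, $r_1\leq2k_1-1$, and similarly $r_2\leq2k_2-1$. Since $r_1+r_2=2g-4$, both are equalities, so $r_1$ and $r_2$ are odd. This contradiction shows that each $\phi(X)$ is a separating curve.

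By Theorem \ref{main}, $\phi$ is induced by some $f\in\Mod(S)$. For $u\in\Gamma$, the element $ut_Xu^{-1}$ is a power of $T_{u(X)}$. Applying $\psi$ gives $fu(X)=\psi(u)f(X)$ for every separating meridian $X$. By the uniqueness in Theorem \ref{main}, $\psi(u)=fuf^{-1}$. Any element with this property induces $\phi$, so $f$ is unique.

If $\psi(\Gamma)\subset\Mod(H_g)$, then a non-trivial power of each $T_{\phi(X)}$ extends over $H_g$. By \cite[Theorem 1]{Mc}, a curve with this property is a meridian. So $\phi$ has image in $\SM$, and $f\in\Mod(H_g)$ by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{comm}]
Theorem \ref{groups} applies to every finite index subgroup $\Gamma$ of $N$. So every injective homomorphism $\Gamma\to N$ is conjugation by a unique $f\in\Mod(H_g)$. Hence the natural maps from $\Mod(H_g)$ to $\Aut(N)$ and to $\Comm(N)$ are isomorphisms. The subgroups $f\Gamma f^{-1}$ and $\Gamma$ have the same index in $N$, so if the first is contained in the second, they are equal.
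\end{proof}

\end{document}
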